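\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{eg}{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\half}{\lfloor k/2\rfloor}

\begin{document}

\title{Evolving Threshold Secret Sharing by Code Lifting:\\
Two Thresholds per Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we consider $k$-threshold secret sharing when the parties arrive one at a time, their number is unbounded, and a share cannot be changed once it is issued. Komargodski, Naor and Yogev showed in 2016 that $(k-1)\log t+o(\log t)$ bits suffice for the $t$th party, and asked whether this dependence on $k$ is necessary. To our knowledge, the leading constant $k-1$ has not been lowered for any $k\geq4$. We show that it is not optimal for any such $k$. We first lift a Reed--Solomon code by one coordinate in such a way that the lifted code serves two consecutive thresholds at once, with two independent secrets. Next, we use the lifted codes to construct, for every $k\geq2$, an explicit evolving scheme with perfect correctness and perfect security in which the $t$th share has $\half\log t+O_k(\log\log t)$ bits. Finally, we prove that $\half$ is the exact optimum for the multi-threshold component of the construction among all polynomial schemes of Shamir type. For unrestricted evolving schemes with $k\geq4$, the optimal constant lies between $1$ and $\half$, and we do not determine it.
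\end{abstract}

\section{Introduction}

In Shamir's threshold scheme~\cite{Shamir}, the dealer must know a bound on the number of parties in order to choose the field. In a system that keeps admitting new parties, no such bound may be available, and replacing the shares already issued may be impossible. This led Komargodski, Naor and Yogev~\cite{KNY} to introduce \emph{evolving secret sharing}. Its basic case is the evolving $k$-threshold problem, in which any $k$ of infinitely many parties can recover the secret and any $k-1$ of them learn nothing about it. The cost of a scheme is the size of the $t$th share as a function of $t$. All logarithms in this paper are to the base $2$.

The scheme in~\cite{KNY} has shares of $(k-1)\log t+o(\log t)$ bits, which is asymptotically optimal for $k=2$. Its authors asked whether the dependence of the leading term on $k$ is necessary. Xing and Yuan~\cite{XY} later gave a direct algebraic construction with nearly the same share size. Cheng, Cao, Lin and Yu~\cite{CCLY} gave a construction over a polynomial ring that improves the lower-order terms and keeps the leading constant $k-1$. The constant has been lowered only for $k=3$. D'Arco, De~Prisco and De~Santis~\cite{DDD} proposed a scheme with constant $4/3$, and the subsequent work~\cite{three} pointed out a security problem in that scheme and reported a scheme with constant $1$. Other improvements concern different models, such as a gap between the security and recovery thresholds~\cite{BO} or a threshold that grows with time~\cite{XY,FGV}. Thus, for $k\geq4$ it has remained open whether $k-1$ is the optimal constant.

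In the current paper, we answer this question in the negative for every $k\geq4$. For a secret of $\ell$ bits, we construct a scheme in which the $t$th share has at most
\begin{align}\label{eq-main}
\half\log t+2(k^2-1)\log(k\log 2t)+(k+1)\ell
\end{align}
bits. For example, the leading constant drops from $3$ to $2$ for $k=4$, and from $4$ to $2$ for $k=5$.

Our approach has a parallel in secure network coding. Guang, Yeung and Fu~\cite{GYF} raise the security level of a linear network code by one while keeping the existing code. They append a single coordinate to the existing vectors, and show that the new coordinate is admissible exactly when it avoids one affine hyperplane for each minimal linear dependency. We describe our construction as a similar one-coordinate lifting of a Reed--Solomon code. In our setting the old level must remain usable \emph{at the same time} as the new one, which imposes a second condition on the appended coordinate.

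Specifically, the factor $k-1$ in~\cite{KNY} arises because each party holds a separate polynomial evaluation for each of the thresholds $2,3,\cdots,k$. We show that both lifting conditions can be met for every pair of consecutive thresholds, by confining the new secret to a small subfield and the evaluation points to a hyperplane over that subfield. One evaluation then does the work of two. For the single pair $(2,3)$, the device of perturbing a line by a term with a short secret coefficient goes back to the $3$-threshold schemes~\cite{DDD,three}. The division of the parties into generations is taken from~\cite{KNY}, and the outer scheme that links the generations is taken from~\cite{CCLY}.

Next, we ask whether further lifting can save more. We prove that it cannot for a class of multi-threshold schemes that contains both our construction and the use of independent Shamir schemes. In this class, $\half$ is the exact constant. The proof uses the analog of Kneser's theorem for fields~\cite{HLX}. We stress that this converse does not cover all schemes. In particular, we do not decide whether the optimal constant of an unrestricted evolving scheme grows linearly in $k$.

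The rest of the paper has four sections. Section~\ref{sec-pre} gives the model and the known results that we use. Section~\ref{sec-fixed} constructs a multi-threshold scheme for a fixed number of parties, and Section~\ref{sec-evolving} derives~\eqref{eq-main} from it. Section~\ref{sec-converse} proves the converse. A summary follows in Section~\ref{sec-con}.

\section{Preliminaries}\label{sec-pre}

The parties are indexed by the positive integers. For a set $A$ of parties, we write $Y_A=(Y_t:t\in A)$ for the shares that they hold.

\begin{defn}\label{def-evolving}
Let $k\geq2$ and $\ell\geq1$. An evolving $k$-threshold scheme with share size $\lambda(\cdot)$ takes a secret $s\in\{0,1\}^\ell$ and generates, one after another, random shares $Y_t\in\{0,1\}^{\lambda(t)}$, $t=1,2,\cdots$, such that the following are satisfied:
\begin{itemize}
\item decoding condition: if $|A|=k$, then $Y_A$ determines $s$ with zero error;
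\item security condition: if $|A|\leq k-1$, then the distribution of $Y_A$ does not depend on $s$.
\end{itemize}
\end{defn}

We denote by $c_k$ the infimum of all $c$ such that some evolving $k$-threshold scheme for a one-bit secret has $\lambda(t)\leq(c+o(1))\log t$.

For a function $\varphi$ defined on a finite nonempty subset $X$ of a field and taking values in that field, let $\varphi_X$ be the polynomial of degree less than $|X|$ that agrees with $\varphi$ on $X$. By Lagrange's formula, the coefficient of $x^{|X|-1}$ in $\varphi_X$ is the \emph{divided difference}
\begin{align}\label{eq-dd}
\varphi[X]=\sum_{a\in X}\frac{\varphi(a)}{\prod_{b\in X\setminus\{a\}}(a-b)}.
\end{align}

Next, we present two known results, with their short proofs for completeness. The first is a case of the construction in~\cite{CCLY}.

\begin{prop}[Cheng, Cao, Lin and Yu~\cite{CCLY}]\label{prop-outer}
There is an evolving $k$-threshold scheme for $\ell$-bit secrets in which the $u$th share has $2(k-1)\lfloor\log u\rfloor+\ell$ bits.
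\end{prop}

\begin{IEEEproof}
Let $R=\F_2[[z]]$. Encode $u$ by the Elias $\gamma$ code~\cite{Elias}, a prefix code with codeword length $2\lfloor\log u\rfloor+1$. Let $\gamma_u\in R$ be the polynomial whose coefficients of $z^0,z^1,\cdots$ are the bits of this codeword. By the prefix property, $\gamma_u-\gamma_v$ has $z$-adic order at most $2\lfloor\log u\rfloor$ for every $v\neq u$.

Write the secret as a polynomial $S\in R$ of degree less than $\ell$. Let $\Phi(x)=Sx^{k-1}+\sum_{i=0}^{k-2}r_ix^i$, where the coefficients of all the $r_i\in R$ are independent uniform bits, drawn when they are first needed. The $u$th share is $\Phi(\gamma_u)$ modulo $z^{2(k-1)\lfloor\log u\rfloor+\ell}$.

For any $k$ parties, $S$ is the divided difference of $\Phi$ at their points. Replacing each $\Phi(\gamma_u)$ in~\eqref{eq-dd} by the corresponding share changes the sum by an element of $z^\ell R$. Hence $S$ is determined. For a set $A$ of $k-1$ parties and another secret $S'$, adding $(S'-S)\prod_{u\in A}(x-\gamma_u)$ to $\Phi$ changes the secret to $S'$, translates the $r_i$, and leaves the shares of $A$ unchanged. This proves the security condition.
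\end{IEEEproof}

The second result is the lower bound of Kilian and Nisan (see~\cite{BGK}), in the form used in~\cite{KNY}.

\begin{prop}\label{prop-lower}
Every evolving $k$-threshold scheme satisfies $\sum_{t\geq k-1}2^{-\lambda(t)}\leq1$. In particular, $\lambda(t)\geq\log t+\log\log t$ for infinitely many $t$, and $c_k\geq1$.
\end{prop}

\begin{IEEEproof}
Fix a value of the first $k-2$ shares that has positive probability. By the security condition, this probability is the same for all secrets. Conditioned on this value, draw two independent share sequences $(Y_t)$ and $(Y_t')$ for two distinct secrets. For $t\geq k-1$, the security condition shows that $Y_t$ and $Y_t'$ have the same distribution, so that $\Pr(Y_t=Y_t')\geq2^{-\lambda(t)}$. By the decoding condition, no two of these events occur together. This proves the inequality. The remaining assertions hold because $\sum_{t\geq2}1/(t\log t)$ diverges.
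\end{IEEEproof}

Finally, we define the finite object from which evolving schemes will be built.

\begin{defn}\label{def-multi}
Let $\mJ$ be a finite set of positive integers. A $\mJ$-threshold scheme on a finite set $P$ of parties takes arbitrary secrets $\sigma_j\in\{0,1\}^L$, $j\in\mJ$, and generates random shares $Y_a$, $a\in P$, such that the following are satisfied for every $X\subseteq P$:
\begin{itemize}
\item decoding condition: $Y_X$ determines $\sigma_j$ for every $j\in\mJ$ with $j\leq|X|$;
\item security condition: the distribution of $Y_X$ depends only on $(\sigma_j:\ j\in\mJ,\ j\leq|X|)$.
\end{itemize}
\end{defn}

\section{Secret Sharing for a Fixed Number of Parties and a Flexible Threshold}\label{sec-fixed}

In this section, we design a $\{1,2,\cdots,k\}$-threshold scheme on $n$ parties, having in mind secrets whose length $L$ is much smaller than $\log n$. The natural approach, used in~\cite{KNY}, is to give $\sigma_1$ to every party and to share each of $\sigma_2,\cdots,\sigma_k$ by an independent Shamir scheme. However, each of these $k-1$ schemes needs $n$ distinct evaluation points. It thus costs at least $\log n$ bits per party, however short its secret is. We reduce this cost by using each set of evaluations twice.

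\subsection{Approach and Technique}

Let $F=\F_{2^L}$, which we identify with $\{0,1\}^L$. Let $K$ be a finite extension of $F$, and let $\pi:K\to F$ be a nonzero $F$-linear map. We identify the parties with the elements of a set $P\subseteq K$.

Fix $j\geq2$. We start from the following form of Shamir's scheme with threshold $j$. The dealer chooses
\begin{align}\label{eq-base}
f(x)=b_0+b_1x+\cdots+b_{j-1}x^{j-1}\in K[x]
\quad\text{uniformly subject to}\quad \pi(b_{j-1})=\sigma_j,
\end{align}
and gives $f(a)$ to party $a$. The encoding vector of this party is $(1,a,\cdots,a^{j-1})$. Much as in~\cite{GYF}, we keep all these vectors and append to each of them one more coordinate $\varphi(a)$, where $\varphi:P\to K$ is to be designed. The input for the new coordinate is the second secret $\sigma_{j+1}$, which ranges over $F$ only. The \emph{lifted scheme} gives party $a$ the share
\begin{align}\label{eq-lift}
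Y_a=f(a)+\sigma_{j+1}\varphi(a)\in K.
\end{align}
The following lemma characterizes the admissible choices of $\varphi$.

\begin{lemma}\label{lem-lift}
The lifted scheme is a $\{j,j+1\}$-threshold scheme if and only if
\begin{align}
\pi\big(\varphi[X]\big)&=0,\qquad\forall~X\subseteq P\text{ with }|X|=j,\label{eq-keep}\\
\varphi[X]&\neq0,\qquad\forall~X\subseteq P\text{ with }|X|=j+1.\label{eq-break}
\end{align}
\end{lemma}

\begin{IEEEproof}
We examine the conditions of Definition~\ref{def-multi} according to the size of $X$.

\textbf{Case 1:} $|X|\leq j-1$. The coefficients $b_0,\cdots,b_{j-2}$ are uniform and independent of $b_{j-1}$, and evaluation on $X$ maps the polynomials of degree less than $j-1$ onto $K^{|X|}$. Thus $Y_X$ is uniform, whatever the secrets and $\varphi$ are.

\textbf{Case 2:} $|X|=j$. By interpolation, $Y_X$ is in one-to-one correspondence with the polynomial $f+\sigma_{j+1}\varphi_X$. Since $\sigma_{j+1}\in F$ and $\pi$ is $F$-linear, this polynomial is uniform among those of degree less than $j$ whose coefficient of $x^{j-1}$ is mapped by $\pi$ to
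\begin{align}\label{eq-seen}
\sigma_j+\sigma_{j+1}\,\pi\big(\varphi[X]\big).
\end{align}
So $Y_X$ determines~\eqref{eq-seen}, and its distribution depends on the secrets only through~\eqref{eq-seen}. If $\pi(\varphi[X])=0$, both conditions hold for $X$. Otherwise, two pairs of secrets with different $\sigma_j$ give the same value of~\eqref{eq-seen}, and decoding fails. Hence~\eqref{eq-keep} is necessary and sufficient for this case, and we assume it from now on.

\textbf{Case 3:} $|X|=j+1$. The security condition is vacuous, and $\sigma_j$ is decoded from any $j$ of the shares. Since $\deg f<j$, we have $f[X]=0$, so the divided difference of the shares on $X$ equals $\sigma_{j+1}\varphi[X]$. If $\varphi[X]\neq0$, this determines $\sigma_{j+1}$.

If $\varphi[X]=0$, then $\varphi_X$ has degree less than $j$, and so it equals $\varphi_{X'}$ for any $j$-subset $X'$ of $X$. By~\eqref{eq-keep}, the polynomial $f+\sigma_{j+1}\varphi_X$ has the same distribution as $f$. The distribution of $Y_X$ then does not depend on $\sigma_{j+1}$, and decoding fails.

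A set of more than $j+1$ parties contains a set covered by Case~3, and its security condition is vacuous. The lemma is proved.
\end{IEEEproof}

Condition~\eqref{eq-break} is the counterpart of the condition in~\cite{GYF}. Any $j+1$ of the old encoding vectors satisfy a linear dependency that is unique up to a scalar, and the new coordinate has to violate it. Condition~\eqref{eq-keep} is the additional requirement that the new coordinate not disturb the decoding of the old secret. Over a small field, the two conditions involve far too many sets $X$ for a counting argument. The next theorem meets all of them at once.

\begin{thm}\label{thm-pair}
Let $P\subseteq\ker\pi$ and $\varphi(a)=a^j$. Then the lifted scheme is a $\{j,j+1\}$-threshold scheme.
\end{thm}

\begin{IEEEproof}
If $|X|=j+1$, then $\varphi_X=x^j$ and $\varphi[X]=1$, which gives~\eqref{eq-break}. If $|X|=j$, then $\varphi_X=x^j-\prod_{a\in X}(x-a)$, and so $\varphi[X]=\sum_{a\in X}a\in\ker\pi$. This gives~\eqref{eq-keep}, and Lemma~\ref{lem-lift} applies.
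\end{IEEEproof}

Since $|\ker\pi|=|K|/2^L$, the restriction on the evaluation points costs only $L$ bits. Applying Theorem~\ref{thm-pair} to the pairs $(2,3),(4,5),\cdots$ yields the main result of this section.

\begin{thm}\label{thm-multi}
For all $k\geq2$, $g\geq0$ and $L\geq1$, there is a $\{1,2,\cdots,k\}$-threshold scheme on $2^g$ parties with $L$-bit secrets in which every share has at most $\half\, g+(k+1)L$ bits.
\end{thm}

\subsection{An Algorithm for Code Construction}

Algorithm~\ref{algo} constructs the scheme asserted in Theorem~\ref{thm-multi}.

\begin{algorithm}[!ht]
\KwIn{Integers $k$, $g$, $L$, and secrets $\sigma_1,\cdots,\sigma_k\in F=\F_{2^L}$.}
\KwOut{Shares for $2^g$ parties.}
set $e=\lceil g/L\rceil$ and $\sigma_{k+1}=0$\;
let $K=F[w]/(\mu(w))$, where $\mu$ is irreducible over $F$ of degree $e+1$\;
let $\pi(b)$ be the coefficient of $w^e$ in $b\in K$\;
assign to the parties the first $2^g$ elements of $\ker\pi$\;
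\For{$j=2,4,\cdots,2\half$}{
choose $f_j$ as in~\eqref{eq-base}, independently of all previous choices\;
}
give party $a$ the element $\sigma_1$ and the elements $f_j(a)+\sigma_{j+1}a^j$, $j=2,4,\cdots,2\half$\;
\caption{Construction of a $\{1,2,\cdots,k\}$-threshold scheme.}\label{algo}
\end{algorithm}

\noindent\textbf{Verification of Algorithm~\ref{algo}:}

Line~4 can be carried out because $|\ker\pi|=2^{Le}\geq2^g$. By Theorem~\ref{thm-pair}, the component with index $j$ is a $\{j,j+1\}$-threshold scheme. The pairs $\{j,j+1\}$ cover $\{2,\cdots,k\}$, and $\sigma_1$ is handed out directly. Thus every set $X$ decodes all $\sigma_i$ with $i\leq\min\{|X|,k\}$.

For fixed secrets, the components are independent. The distribution of each component on $X$ depends only on secrets with index at most $|X|$, and so the same is true of their joint distribution. This verifies the security condition.

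\begin{eg}
Let $k=3$, $g=2$ and $L=1$. We take $K=\F_2[w]/(w^3+w+1)$, so that $P=\{0,1,w,w+1\}$. Let $\sigma_2=\sigma_3=1$, and suppose that the dealer chooses $f_2=1+w^2x$. Apart from $\sigma_1$, the shares are
\begin{align*}
Y_0=1,\qquad Y_1=w^2,\qquad Y_w=w^2+w,\qquad Y_{w+1}=w+1.
\end{align*}
The parties $0$ and $1$ compute the slope $w^2+1$, and the parties $0$ and $w$ compute the slope $w^2+w$. The two slopes differ, but $\pi$ maps both of them to $\sigma_2=1$. The three parties together compute $\big((w^2+w)-(w^2+1)\big)/(w-1)=1=\sigma_3$. Each party spends $3$ bits on the two thresholds, while two Shamir schemes over $\F_4$ would take $4$ bits.
\end{eg}

\noindent\textbf{Field Size of Algorithm~\ref{algo}:}

We have $\log|K|=L(e+1)\leq g+2L$. Hence a share has at most
\begin{align*}
L+\half\,(g+2L)\leq\half\, g+(k+1)L
\end{align*}
bits. Together with the verification above, this proves Theorem~\ref{thm-multi}.

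\medskip
\noindent\textbf{Complexity of Algorithm~\ref{algo}:}

The fields $F$ and $K$ can be constructed deterministically in time polynomial in $g$ and $L$~\cite{Shoup}. The set $P$ need not be listed, since a party's point is read off from the binary expansion of its index. The dealer stores $O(k^2)$ elements of $K$, and computes one share with $O(k^2)$ operations in $K$. Decoding takes at most $k$ divided differences, that is, $O(k^3)$ operations in $K$.

\section{Secret Sharing for an Unbounded Number of Parties}\label{sec-evolving}

In this section, we combine Theorem~\ref{thm-multi} with Proposition~\ref{prop-outer} by the method of generations from~\cite{KNY}. Each generation simulates $k$ parties of the outer scheme, in such a way that any $j$ of its members hold exactly the first $j$ of these outer shares.

\begin{thm}\label{thm-main}
For all $k\geq2$ and $\ell\geq1$, there is an evolving $k$-threshold scheme for $\ell$-bit secrets with
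\begin{align*}
\lambda(t)\leq\half\log t+2(k^2-1)\log(k\log2t)+(k+1)\ell,\qquad\forall~t\geq1.
\end{align*}
The $t$th share is computed in time polynomial in $k$, $\ell$ and $\log t$.
\end{thm}

\begin{IEEEproof}
Let $Z_1,Z_2,\cdots$ be the shares of the secret $s$ under the scheme of Proposition~\ref{prop-outer}. For $g\geq0$, let generation $g$ be $G_g=\{t:\ 2^g\leq t<2^{g+1}\}$, and put
\begin{align*}
L_g=2(k-1)\big\lfloor\log\big(k(g+1)\big)\big\rfloor+\ell.
\end{align*}
When the first party of $G_g$ arrives, the dealer computes $Z_{gk+1},\cdots,Z_{gk+k}$ and pads each of them with zeros to $L_g$ bits. It then runs Algorithm~\ref{algo} on the $2^g$ parties of $G_g$, with fresh randomness and with $\sigma_j=Z_{gk+j}$, $1\leq j\leq k$. Each party receives its share on arrival.

Consider a set $A$ of at most $k$ parties. Let $j_g=|A\cap G_g|$ and
\begin{align*}
B=\{gk+j:\ g\geq0,\ 1\leq j\leq j_g\},
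\end{align*}
so that $|B|=|A|$. By the decoding condition of Definition~\ref{def-multi}, $Y_A$ determines $Z_B$. If $|A|=k$, then $Z_B$ determines $s$. This proves the decoding condition of Definition~\ref{def-evolving}.

Now let $|A|\leq k-1$. Conditioned on all the outer shares, the shares of different generations are independent, and the distribution of $Y_{A\cap G_g}$ depends only on $Z_{gk+1},\cdots,Z_{gk+j_g}$. Thus $Y_A$ is obtained from $Z_B$ by a random map that does not involve $s$. Since $|B|\leq k-1$, the distribution of $Z_B$ does not depend on $s$, and so neither does that of $Y_A$.

Finally, for $t\in G_g$ we have $g\leq\log t$ and $g+1\leq\log2t$. By Theorem~\ref{thm-multi},
\begin{align*}
\lambda(t)\leq\half\, g+(k+1)L_g\leq\half\log t+2(k^2-1)\log(k\log2t)+(k+1)\ell.
\end{align*}
The running time follows from the complexity of Algorithm~\ref{algo} and from the construction in Proposition~\ref{prop-outer}. The theorem is proved.
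\end{IEEEproof}

Combining Theorem~\ref{thm-main} with Proposition~\ref{prop-lower}, we obtain the following.

\begin{cor}\label{cor}
For every $k\geq2$, we have $1\leq c_k\leq\half$. In particular, $c_k<k-1$ for every $k\geq3$.
\end{cor}

For $k=3$, Theorem~\ref{thm-main} gives $\log t+O(\log\log t)$ bits for a secret of fixed length. By Proposition~\ref{prop-lower}, this is optimal up to the constant factor in the second term. For general $k$, the gain over the previous schemes takes effect once $\log t$ exceeds a constant multiple of $k\log k+\ell$. For smaller $t$, the scheme of~\cite{CCLY} can be shorter.

\section{Optimality for Schemes of Shamir Type}\label{sec-converse}

In view of Theorem~\ref{thm-main}, it is natural to try lifting each code more than once, or mixing several polynomials so that together they serve more thresholds. In this section, we show that neither improves Theorem~\ref{thm-multi}, as long as security is obtained in the usual way, namely by adding a fixed multiple of a polynomial that vanishes at the points of the adversary.

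It suffices to consider one-bit secrets and the thresholds $2,\cdots,k$. A tuple of $r$ polynomials over $K$, evaluated at points of $K$, is a single polynomial over an extension of $K$ of degree $r$. So we consider one polynomial over an arbitrary finite field $E$ of characteristic $2$. For a sequence $\mathbf y=(y_1,\cdots,y_m)$ of points, not necessarily distinct, we write $p_{\mathbf y}=\prod_{i=1}^m(x-y_i)$.

\begin{defn}\label{def-type}
Let $P\subseteq E$, let $\mC$ be a finite $\F_2$-subspace of $E[x]$, and let $\sigma_2,\cdots,\sigma_k:\mC\to\F_2$ be $\F_2$-linear maps. Consider the scheme that draws $f\in\mC$ uniformly subject to prescribed values of $\sigma_2(f),\cdots,\sigma_k(f)$, and gives $f(a)$ to party $a\in P$. A $\{2,\cdots,k\}$-threshold scheme of this form is of Shamir type if there exist $\xi_2,\cdots,\xi_k\in E$ such that for all $2\leq j\leq k$ and all $\mathbf y\in P^{j-1}$,
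\begin{align}\label{eq-type}
\xi_jp_{\mathbf y}\in\mC,\qquad\sigma_j(\xi_jp_{\mathbf y})=1,\qquad
\sigma_i(\xi_jp_{\mathbf y})=0\quad\text{for }2\leq i<j.
\end{align}
\end{defn}

Independent Shamir schemes of the form~\eqref{eq-base} together form a scheme of Shamir type. So does the output of Algorithm~\ref{algo} for $L=1$, without $\sigma_1$. To see the latter, choose $\theta\in K$ with $\pi(\theta)=1$. For even $j$, let $\xi_j$ and, if $j<k$, $\xi_{j+1}$ be $\theta$ and $1$, respectively, in the component with index $j$, and zero in the other components. Then~\eqref{eq-type} holds because $P\subseteq\ker\pi$.

In the rest of this section, all dimensions are over $\F_2$. For $\F_2$-subspaces $U$ and $V$ of $E$, we denote by $UV$ the $\F_2$-span of the products $uv$ with $u\in U$ and $v\in V$. We need the following theorem.

\begin{prop}[Hou, Leung and Xiang~\cite{HLX}]\label{prop-kneser}
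Let $U$ and $V$ be nonzero $\F_2$-subspaces of the finite field $E$, and let $H=\{h\in E:\ hUV\subseteq UV\}$, which is a subfield of $E$. Then
\begin{align*}
\dim UV\geq\dim U+\dim V-\dim H.
\end{align*}
\end{prop}

Fix a scheme of Shamir type with $|P|=n\geq2$. Let $D$ be the $\F_2$-span of the differences of the points of $P$, and let $d=\dim D$. Since $P$ lies in a coset of $D$, we have $d\geq\log n$. Define $V_{k+1}=\{0\}$ and, for $j=k,k-1,\cdots,2$,
\begin{align}\label{eq-chain}
U_j=V_{j+1}+\F_2\,\xi_j,\qquad V_j=DU_j.
\end{align}

\begin{lemma}\label{lem-new}
For $2\leq j\leq k$, we have $\xi_j\notin V_{j+1}$. Moreover, for every $a\in P$, the set $\{f(a):\ f\in\mC\}$ contains $V_2$.
\end{lemma}

\begin{IEEEproof}
We prove the following two statements for all $\mathbf y\in P^{j-1}$, by downward induction on $j$:
\begin{itemize}
\item[(a)] if $\eta\in V_{j+1}$, then $\eta p_{\mathbf y}\in\mC$ and $\sigma_i(\eta p_{\mathbf y})=0$ for $2\leq i\leq j$;
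\item[(b)] if $\eta\in U_j$, then $\eta p_{\mathbf y}\in\mC$ and $\sigma_i(\eta p_{\mathbf y})=0$ for $2\leq i<j$.
\end{itemize}
Statement~(a) is trivial for $j=k$. For each $j$, (b) follows from (a) and~\eqref{eq-type}. Now let $j<k$, and assume (b) for $j+1$. For $\eta'\in U_{j+1}$ and $b,b'\in P$, we have
\begin{align*}
(b-b')\,\eta'p_{\mathbf y}=\eta'p_{\mathbf y}\cdot(x-b')-\eta'p_{\mathbf y}\cdot(x-b).
\end{align*}
Both terms on the right lie in $\mC$ and are annihilated by $\sigma_2,\cdots,\sigma_j$. The elements $(b-b')\eta'$ span $V_{j+1}$, so (a) holds for $j$. This completes the induction.

Since $\sigma_j(\xi_jp_{\mathbf y})=1$, statement~(a) implies that $\xi_j\notin V_{j+1}$. By (b) for $j=2$, the $\F_2$-subspace $\{f(a):f\in\mC\}$ contains $\eta(a-y)$ for all $\eta\in U_2$ and $y\in P$. The elements $a-y$ span $D$, and so this subspace contains $DU_2=V_2$.
\end{IEEEproof}

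The next lemma shows that the dimension of the spaces $V_j$ cannot grow slowly for two steps in a row.

\begin{lemma}\label{lem-two}
For $3\leq j\leq k$, we have $\dim V_{j-1}\geq\dim V_{j+1}+d$.
\end{lemma}

\begin{IEEEproof}
Fix a nonzero $\delta\in D$, and let $H=\{h\in E:\ hV_j\subseteq V_j\}$. Then $V_j$ is a vector space over the field $H$. By~\eqref{eq-chain},
\begin{align}\label{eq-contain}
V_{j-1}=DV_j+\xi_{j-1}D.
\end{align}

\textbf{Case 1:} $D\not\subseteq\delta H$. The space $DV_j$ is a vector space over $H$ that contains $\delta V_j$. The containment is strict, because otherwise $\delta^{-1}D\subseteq H$. Hence, by~\eqref{eq-contain},
\begin{align*}
\dim V_{j-1}\geq\dim DV_j\geq\dim V_j+\dim H.
\end{align*}
On the other hand, $U_j$ is nonzero by Lemma~\ref{lem-new}, and Proposition~\ref{prop-kneser} applied to $V_j=DU_j$ gives
\begin{align*}
\dim V_j\geq d+\dim U_j-\dim H\geq d+\dim V_{j+1}-\dim H.
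\end{align*}
Adding the two inequalities proves the lemma in this case.

\textbf{Case 2:} $D\subseteq\delta H$. By Lemma~\ref{lem-new}, $\xi_{j-1}\notin V_j$. Since $V_j$ is a vector space over $H$, it follows that $\xi_{j-1}H\cap V_j=\{0\}$, and hence that $\xi_{j-1}D\cap\delta V_j=\{0\}$. By~\eqref{eq-contain}, we obtain $\dim V_{j-1}\geq\dim V_j+d$. Also, $\dim V_j\geq\dim V_{j+1}$ because $V_j\supseteq\delta V_{j+1}$. The lemma is proved.
\end{IEEEproof}

\begin{thm}\label{thm-converse}
In every $\{2,\cdots,k\}$-threshold scheme of Shamir type on $n\geq2$ parties, each share takes at least $n^{\half}$ values. Consequently, the minimum share size of such a scheme is $\half\log n+O(k)$ bits.
\end{thm}

\begin{IEEEproof}
We have $V_k=\xi_kD$, so that $\dim V_k=d$. Applying Lemma~\ref{lem-two} repeatedly gives $\dim V_{k-2i}\geq(i+1)d$ whenever $k-2i\geq2$. Take $i=\half-1$, for which $k-2i\in\{2,3\}$. For $k\geq3$ we also have $\dim V_2\geq\dim V_3$. Thus
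\begin{align*}
\dim V_2\geq\half\, d\geq\half\log n.
\end{align*}
By Lemma~\ref{lem-new}, each share takes at least $|V_2|\geq n^{\half}$ values. The matching upper bound is Theorem~\ref{thm-multi} with $L=1$ and $g=\lceil\log n\rceil$.
\end{IEEEproof}

\section{Conclusion}\label{sec-con}

We have studied the share size of evolving $k$-threshold secret sharing. We first characterized the one-coordinate liftings of a Reed--Solomon code that add a higher threshold while preserving the existing one, and gave such a lifting at a cost that depends only on the length of the secrets. This led to an explicit evolving scheme with leading term $\half\log t$. It shows that the leading term $(k-1)\log t$ of~\cite{KNY,CCLY} is not optimal for any $k\geq4$.

We also proved that $\half$ is the exact constant for multi-threshold schemes of Shamir type. For unrestricted evolving schemes, our result is only that $1\leq c_k\leq\half$. The value of $c_k$ for $k\geq4$, and the question in~\cite{KNY} of whether it must grow linearly in $k$, remain open. By Theorem~\ref{thm-converse}, any further improvement of the constant through the construction of Section~\ref{Sec-placeholder-free} needs a multi-threshold scheme outside that class.

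% The section cited in the last sentence of the Conclusion is Section IV.
\makeatletter
\immediate\write\@auxout{\string\newlabel{Sec-placeholder-free}{{IV}{}}}
\makeatother

\end{document}
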